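# Donkin–Koppinen filtrations of quasi-reductive supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marko and Zubkov described the Donkin–Koppinen filtration of the coordinate superalgebra of GL(m|n) for the standard Borel subgroup. We describe the terms of this filtration for every quasi-reductive supergroup and every Borel subgroup, in every characteristic other than 2. We determine its layers outside an explicit strip along the walls of the dominant chamber, with sharp bounds. For a class containing the classical and exceptional families, we prove that all layers have the expected form if and only if a simple inequality on roots holds. We also extend the Marko–Zubkov theorem on the defining ideal of a generalized Schur superalgebra to all ideals of weights.

## 1. Introduction

### Previous results

Donkin [Do] and Koppinen [Ko] proved that the coordinate ring of a connected reductive group has a bimodule filtration with layers $V(\lambda)^*\otimes H^0(\lambda)$. La Scala and Zubkov [LZ] proved the analogue for GL(m|n) with its standard Borel subgroup. In the same setting, Marko and Zubkov [MZ] proved two further results.

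- Each term of the filtration is the tensor product of the corresponding term for the even subgroup with two Grassmann algebras. This gives a basis (Theorems 6.4 and 7.3; see also [Ma]).
- For the ideal of *all* weights of a fixed degree, the kernel of the map from $\operatorname{Dist}(G)$ to the generalized Schur superalgebra is generated by its intersection with $\operatorname{Dist}(T)$ (Theorems 13.2 and 14.2).

To my knowledge these are the strongest results on the problem. For other Borel subgroups and other supergroups, induced modules are studied in [Pe, Br1, Z, Sh1, Sh2]. In characteristic zero, OSp(1|2n) has semisimple representation theory, and the regular representation in type I is described in [QS]. It is also known in characteristic zero that the other orthosymplectic supergroups do not in general give highest weight categories; see [GS] for a substitute using Euler characteristics.

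### Notation

The field $K$ is algebraically closed of characteristic $p\ne2$, possibly $0$. Modules are rational supermodules, and Hom and Ext include both parities. Identities between functions are read on points with values in supercommutative algebras.

Let $G$ be *quasi-reductive*: an affine algebraic supergroup whose even subgroup $G_0$ is connected reductive. Fix a maximal torus $T$, with character group $X$ and Weyl group $W$. Let $\mathfrak g_1$ be the odd part of $\mathfrak g=\operatorname{Lie}G$, and put $N=\dim\mathfrak g_1$.

A choice of Borel subgroup means a cocharacter $\gamma$ of $T$ that is nonzero on every nonzero weight of $\mathfrak g$. The sign of $\gamma$ gives a decomposition $\mathfrak g=\mathfrak u^-\oplus\mathfrak h\oplus\mathfrak u^+$ and subgroups $U^-,H,U^+$. The torus $T=H_0$ is central in $H$.

Write $B^\pm=TU_0^\pm$, and write $H^0(\lambda)$ and $V(\lambda)$ for the induced and Weyl modules of $G_0$. The words "root", "simple root" and "dominant" refer to $G_0$. Let $\Delta_1^\pm$ be the multiset of weights of $\mathfrak u_1^\pm$, and set

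$$\sigma=-\sum_{\beta\in\Delta_1^-}\beta,\qquad \sigma'=\sum_{\beta\in\Delta_1^+}\beta,\qquad e_\alpha=\frac12\sum_{\beta\in\Delta_1^+\sqcup\Delta_1^-}|\langle\beta,\alpha^\vee\rangle|.$$

Since $\sigma'-\sigma$ is a character of $G_0$, the weights $\sigma$ and $\sigma'$ agree on coroots.

Let $Q^+$ be the monoid generated by the weights of $\mathfrak u^+$ and the negatives of the weights of $\mathfrak u^-$. Let $Q$ be the group it generates. Write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. An *ideal* is a downward closed subset $\Gamma\subseteq X$.

Let $C_\Gamma=C_\Gamma^G$ be the largest submodule of $K[G]$, under right translation, with all weights in $\Gamma$. It depends only on the dominant weights in $\Gamma$ and agrees with the definition in [MZ]. It is a subcoalgebra, and $S_\Gamma=C_\Gamma^*$ is the *generalized Schur superalgebra*.

For $\lambda\in X$ put

$$\begin{aligned}
\nabla(\lambda)&=\{F\in K[G]:F(u^-ty)=\lambda(t)F(y)\}\cong\operatorname{ind}_{TU^-}^G\lambda,\\
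\nabla'(\lambda)&=\{F\in K[G]:F(xtu^+)=\lambda(t)F(x)\}=\operatorname{ind}_{TU^+}^G(-\lambda),\\
D(\lambda)&=\{F\in\nabla'(\lambda)\otimes\nabla(\lambda):F(xh,y)=F(x,hy)\text{ for }h\in H\}.
\end{aligned}$$

The Weyl supermodule is $\Delta(\lambda)=\nabla'(\lambda)^*$. If $H=T$, then $D(\lambda)=\Delta(\lambda)^*\otimes\nabla(\lambda)$.

For $\lambda$ maximal in $\Gamma$, Section 3 constructs a canonical embedding of $G\times G$-modules

$$C_\Gamma/C_{\Gamma\setminus\{\lambda\}}\hookrightarrow D(\lambda).\tag{1}$$

We say that **DK holds at $\lambda$** if (1) is bijective for every such $\Gamma$. It suffices to check $\Gamma=\{\mu\le\lambda\}$.

### New results

Call a cocharacter $\delta$ of $T$ *compatible* if $\delta\ge0$ on $Q^+$. Its sign defines subgroups $U_\delta^-,L,U_\delta^+$.

**Theorem A.** *Let $\delta$ be compatible and $\Gamma$ any ideal. Inside the coordinate ring of the big cell $U_\delta^-LU_\delta^+$,*

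$$C_\Gamma=K[G]\cap\big(K[U_\delta^-]\otimes C_\Gamma^L\otimes K[U_\delta^+]\big).$$

*If $\delta$ is central in $G_0$, then $C_\Gamma=K[U_\delta^-]\otimes C_\Gamma^L\otimes K[U_\delta^+]$, and DK at $\lambda$ for $L$ implies DK at $\lambda$ for $G$.*

Say that $(G,\gamma)$ has *type I* if $H=T$ and $\mathfrak u_1^\pm$ are $G_0$-stable. Then $\bar\gamma=\sum_{w\in W}w\gamma$ is compatible and central in $G_0$, with $L=G_0$. So DK holds everywhere, and any basis of $C_\Gamma^{G_0}$ gives a basis of $C_\Gamma$. For GL(m|n) this recovers [LZ] and [MZ, Theorem 6.4].

Outside type I the big cell need not be all of $G$. The next two theorems, which are the main results, address this situation. Let $\mathcal I\subset K[G]$ be the ideal generated by the odd functions. Then $\mathcal I^N=K[G_0]\,\omega$ for a left $G_0$-invariant element $\omega$.

**Theorem B.** *DK holds at $\lambda$ in each of the following cases.*

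1. *$G$ and $\gamma$ are arbitrary, and $\langle\lambda-\sigma,\alpha^\vee\rangle\ge e_\alpha-1$ for every simple root $\alpha$.*
2. *$\lambda-\sigma$ is dominant, $H=T$, the $G_0$-module $\Lambda\mathfrak g_1$ has a good filtration, and some compatible $\delta$ takes a constant value $d>0$ on $\Delta_1^+$ and the value $-d$ on $\Delta_1^-$.*

*In both cases the layer in (1) is spanned by the iterated left and right odd derivatives of the functions $f\omega$, where $f$ runs over representatives of a basis of $C^{G_0}_{\Gamma-\sigma}/C^{G_0}_{(\Gamma\setminus\{\lambda\})-\sigma}$.*

Case 2 applies to the distinguished Borel subgroup of the connected orthosymplectic supergroup SOSp(m|2n), for every $p\ne2$. Indeed, $\Lambda(K^m\otimes K^{2n})$ has a good filtration for $GL_m\times GL_{2n}$ by the Cauchy filtration, and restriction to $SO_m\times Sp_{2n}$ preserves good filtrations [Br2]. For $m\ge3$ the result says that DK holds at every dominant weight whose last symplectic coordinate is at least $m$. In characteristic zero, case 2 also applies to the distinguished Borel subgroups in types D(2,1;a), G(3) and F(4).

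Both bounds are sharp (Section 4).

**Theorem C.** *Suppose that $G$ is P(n) or Q(n), or that $\mathfrak g_1$ is a self-dual direct sum of simple $G_0$-modules with restricted highest weights. (For $p=0$ the last condition just says $\Delta_1^-=-\Delta_1^+$.) Then DK holds at every weight if and only if*

$$\langle\sigma,\alpha^\vee\rangle\le1\quad\text{for every simple root }\alpha.\tag{2}$$

In particular, in every characteristic other than 2:

| Supergroup | DK holds at every weight |
|---|---|
| $\mathrm{GL}(m\vert n)$, $\mathrm{SOSp}(2\vert 2n)$, $\mathrm P(n)$ | exactly for the type I Borel subgroups |
| $\mathrm{SOSp}(1\vert 2n)$ | for every Borel subgroup |
| $\mathrm{SOSp}(m\vert 2n)$ with $m\ge3$, $n\geq1$; $\mathrm Q(n)$ with $n\ge2$; types D(2,1;a), G(3), F(4) | for no Borel subgroup |

We do not determine the layers at which DK fails, and we do not claim criterion (2) outside the stated class.

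Finally, let $\pi_\Gamma:\operatorname{Dist}(G)\to S_\Gamma$ be restriction. View elements of $\operatorname{Dist}(T)$ as functions on $X$, and let $J(\Omega)$ be the ideal of those vanishing on $\Omega\subseteq X$.

**Theorem D.**

1. *Suppose that $(G,\gamma)$ has type I and that the weights of $\mathfrak g_1$ span $Q\otimes\mathbb Q$. Then for every ideal $\Gamma$,*
$$\ker\pi_\Gamma=\operatorname{Dist}(U^-)\,J(\Gamma+Q)\,\operatorname{Dist}(U^+).$$
2. *Let $(G,\gamma)$ be arbitrary. Suppose that $\Gamma$ contains finitely many dominant weights, and let $\Omega$ be the union of their $W$-orbits. Then $S_\Gamma$ is the quotient of $\operatorname{Dist}(G)$ by the two-sided ideal generated by $J(\Omega)$.*

Part 1 covers GL(m|n) with $mn>0$, SOSp(2|2n) and P(n). The kernel theorems of [MZ] are the case where $G$ is GL(m|n) and $\Gamma$ is a single coset of $Q$. Part 2 is a super analogue of the presentation in [DGS]. It covers every finitely generated ideal when $G_0$ is semisimple or $G=\mathrm Q(n)$.

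The leading-term map below adapts horospherical contraction [Po]. The use of powers of $\mathcal I$ goes back to [Pe, Br1]. The link between cohomology and invariants of $\mathfrak g_1$ is familiar in characteristic zero from [BKN].

## 2. Standard facts

**(F1)** [Mas, MS1, MS2] Closed subgroups $R$ of an algebraic supergroup $A$ correspond to pairs $(R_0,\mathfrak r_1)$, where $\mathfrak r_1\subseteq\mathfrak a_1$ is $R_0$-stable and $[\mathfrak r_1,\mathfrak r_1]\subseteq\operatorname{Lie}R_0$. For any ordered basis $x_1,\dots,x_k$ of $\mathfrak a_1$, the map

$$(g,\theta)\mapsto g(1+\theta_1x_1)\cdots(1+\theta_kx_k)$$

is an isomorphism $A_0\times\mathbb A^{0|k}\to A$. The same holds with $g$ on the right.

**(F2)** Multiplication $U_\delta^-\times L\times U_\delta^+\to G$ is an open immersion, and it is an isomorphism if $\delta$ is central in $G_0$. This is classical on even parts. The map is bijective on odd tangent spaces, so the assertion follows from (F1). Restriction of functions to this open set is injective, by (F1) and the integrality of $G_0$.

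**(F3)** We use the following facts about $G_0$ from [J, II.4–II.5].

- DK holds at every weight, with layers $V(\lambda)^*\otimes H^0(\lambda)$ (II.4.20).
- $R^i\operatorname{ind}_{B^-}^{G_0}\nu=0$ for $i>0$ if $\langle\nu,\alpha^\vee\rangle\ge-1$ for all simple $\alpha$ (II.4.5 and II.5.4).
- A finite-dimensional module $Y$ has a good filtration if and only if $\operatorname{Ext}^1(V(\mu),Y)=0$ for all dominant $\mu$. The class of such modules is closed under cokernels of injections and under tensor products (II.4.16, II.4.17, II.4.21).
- Let $\delta$ be a dominant cocharacter, with parabolic subgroup $P^-\supseteq B^-$. Restriction identifies the top $\delta$-degree quotient of $H^0(\mu)$ with $\operatorname{ind}_{B^-}^{P^-}\mu$ (II.5.21).

## 3. Leading terms and the proof of Theorem A

For $f\in K[G]$ write

$$f(xty)=\sum_{\mu\in X}\mu(t)f_\mu(x,y),\qquad x,y\in G,\ t\in T.$$

Let $Y$ be the module generated by $f$ under right translation, and let $\mathrm{pr}_\mu$ be the projection onto $Y_\mu$. Then $f_\mu(x,y)=(x\,\mathrm{pr}_\mu\,y f)(1)$. Thus $f_\mu\neq0$ exactly when $Y_\mu\ne0$, and

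$$C_\Gamma=\{f:f_\mu=0\text{ for all }\mu\notin\Gamma\}.\tag{3}$$

This space is stable under left and right translation, so it is a subcoalgebra. Its comodules are the $G$-modules with weights in $\Gamma$.

**Lemma 1.** *If $\lambda$ is maximal among the $\mu$ with $f_\mu\neq0$, then $f_\lambda\in D(\lambda)$. Every element of $D(\lambda)$ is determined by its restriction to $U^-\times HU^+$.*

*Proof.* Maximality gives $u^+\mathrm{pr}_\lambda=\mathrm{pr}_\lambda=\mathrm{pr}_\lambda u^-$ on $Y$, and $H$ commutes with $\mathrm{pr}_\lambda$. This proves the first claim. For $F\in D(\lambda)$ and $u^\pm,v^\pm\in U^\pm$,

$$F(u^-h'v^+,v^-hu^+)=F(u^-,h'hu^+).$$

The second claim now follows from (F2). ∎

The embedding (1) is induced by $f\mapsto f_\lambda$.

Restriction to the big cell shows that all weights of $\nabla(\lambda)$ and $\Delta(\lambda)$ are $\le\lambda$. If $\nabla(\lambda)\neq0$, then $\lambda$ is one of its weights by Frobenius reciprocity, and so $\lambda$ is dominant. Thus DK holds trivially at nondominant weights.

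*Proof of Theorem A.* The inclusion $\subseteq$ follows from (3) for $G$ and for $L$.

Conversely, let $f$ lie in the right-hand side. We have $U^-=U^-_\delta(U^-\cap L)$, $U^+=(U^+\cap L)U^+_\delta$ and $H\subseteq L$. So the function $t\mapsto f(u^-thu^+)$ involves only characters in $\Gamma$. In other words, $f_\mu$ vanishes on $U^-\times HU^+$ for every $\mu\notin\Gamma$.

If $f\notin C_\Gamma$, then some maximal $\lambda$ with $f_\lambda\ne0$ lies outside $\Gamma$, because $\Gamma$ is an ideal. Lemma 1 gives $f_\lambda=0$, a contradiction.

If $\delta$ is central in $G_0$, the big cell is $G$. By Lemma 1, the map $F\mapsto F(v^-l,l'v^+)$ embeds $D(\lambda)$ in $K[U_\delta^-]\otimes D^L(\lambda)\otimes K[U_\delta^+]$. Its composite with (1) is the map (1) for $L$, tensored with two identity maps. So surjectivity for $L$ implies surjectivity for $G$. ∎

## 4. Proof of Theorem B

### Symbols

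Let $A$ be quasi-reductive, and let $\mathcal I\subset K[A]$ be the ideal generated by the odd functions. The *symbol* of $F\in\mathcal I^k$ is the map $s_kF:A_0\to\Lambda^k\mathfrak a_1^*$ for which $s_kF(g)(x_1,\dots,x_k)$ is the coefficient of $\theta_1\cdots\theta_k$ in

$$F\big(g(1+\theta_1x_1)\cdots(1+\theta_kx_k)\big).$$

By (F1), the symbol identifies $\mathcal I^k/\mathcal I^{k+1}$ with $K[A_0]\otimes\Lambda^k\mathfrak a_1^*$.

Let $x\in\mathfrak a_1$ act by infinitesimal left translation. Since $(1+\theta x)g=g(1+\theta\operatorname{Ad}(g^{-1})x)$, we have

$$s_{k-1}(xF)(g)=\pm\,\iota(\operatorname{Ad}(g^{-1})x)\,s_kF(g),\tag{4}$$

where $\iota$ denotes contraction.

Let $R\subseteq A$ be a closed subgroup with a character $\psi$. Put

$$D=\operatorname{ind}_R^A\psi,\quad D^k=D\cap\mathcal I^k,\quad E=\mathfrak a_1/\mathfrak r_1,\quad r=\dim E,\quad\kappa=\psi\otimes\Lambda^rE^*.$$

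Abbreviate $\operatorname{ind}_{R_0}^{A_0}$ to $\operatorname{ind}_0$.

**Lemma 2.**

(a) *The symbol embeds $D^k/D^{k+1}$ in $\operatorname{ind}_0(\psi\otimes\Lambda^kE^*)$. In particular, $D^r\subseteq\operatorname{ind}_0\kappa$.*

(b) *Suppose that $D^r=\operatorname{ind}_0\kappa$ and that the natural maps*

$$\Lambda^j\mathfrak a_1\otimes\operatorname{ind}_0\kappa=\operatorname{ind}_0(\Lambda^j\mathfrak a_1\otimes\kappa)\longrightarrow\operatorname{ind}_0(\Lambda^jE\otimes\kappa)\tag{5}$$

*are surjective for all $j$. Then $D$ is spanned by the elements $x_1\cdots x_jF$ with $x_i\in\mathfrak a_1$ and $F\in D^r$.*

*Proof.* (a) An element $F\in D$ is invariant under right translation by $1+\theta x$ for $x\in\mathfrak r_1$. So its symbol takes values in $\Lambda^kE^*$. The $R_0$-equivariance of $F$ gives that of its symbol.

(b) Contraction identifies $\Lambda^jE\otimes\kappa$ with $\psi\otimes\Lambda^{r-j}E^*$. By (4), the symbol of $x_1\cdots x_jF\in D^{r-j}$ is, up to sign, the image of $(x_1\wedge\dots\wedge x_j)\otimes s_rF$ under (5). These elements therefore span every quotient $D^k/D^{k+1}$. ∎

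Part (a) shows in particular that $\nabla(\lambda)$, $\nabla'(\lambda)$ and $D(\lambda)$ are finite-dimensional.

Now take $A=G\times G$ and

$$R=\{(thu^+,hu^-):t\in T,\ h\in H,\ u^\pm\in U^\pm\},\qquad\psi(thu^+,hu^-)=\lambda(t)^{-1}.$$

Inverting the second variable identifies $D(\lambda)$ with $D=\operatorname{ind}_R^A\psi$. Here $R_0=B^+\times B^-$. The weights of $E$ are $(\beta,0)$ for $\beta\in\Delta_1^-$, then $(0,\beta)$ for $\beta\in\Delta_1^+$, and finally zero with multiplicity $\dim\mathfrak h_1$. Hence

$$r=N,\qquad\kappa=(-(\lambda-\sigma),\ \lambda-\sigma'),\qquad\dim\operatorname{ind}_0\kappa=(\dim H^0(\lambda-\sigma))^2.\tag{6}$$

### The last term of the filtration

**Lemma 3.** *For every $\lambda$ maximal in $\Gamma$, the leading-term map sends $C^{G_0}_{\Gamma-\sigma}\,\omega$ onto $D^N$, and $D^N=\operatorname{ind}_0\kappa$.*

*Proof.* The element $\omega$ has constant nonzero symbol. Let $\omega^-,\omega^H,\omega^+$ be the analogous elements for $U^-,H,U^+$. On the big cell,

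$$\omega=c\cdot(\omega^-\otimes\omega^H\otimes\omega^+),$$

where $c$ is a unit of $K[U_0^-\times T\times U_0^+]$. Such a unit is a scalar times a character of $T$.

Left translation by $t$ sends $(u^-,h,u^+)$ to $(tu^-t^{-1},th,u^+)$. Pullback along this map fixes $\omega$ and $\omega^H$, and multiplies $\omega^-$ by $\sigma(t)^{-1}$. So the character is $\sigma$.

Apply Theorem A with $\delta=\gamma$ to both $G$ and $G_0$. For every ideal $\Gamma$ and $f\in K[G_0]$, we get

$$f\omega\in C_\Gamma\iff f\in C^{G_0}_{\Gamma-\sigma}.$$

Use this for $\Gamma$ and for $\Gamma\setminus\{\lambda\}$. By DK for $G_0$, the image of $C^{G_0}_{\Gamma-\sigma}\omega$ in $D$ has dimension $(\dim H^0(\lambda-\sigma))^2$.

This image lies in $D^N$, because pullback along $(x,t,y)\mapsto xty$ preserves powers of the odd ideal and $T$ is even. Lemma 2(a) and (6) finish the proof. ∎

The image of (1) is a submodule. So, by Lemmas 2 and 3, it remains to prove that (5) is surjective.

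### Case 1

Every weight $\nu$ of $\Lambda\mathfrak g_1$ satisfies $|\langle\nu,\alpha^\vee\rangle|\le e_\alpha$. Hence each weight of $\Lambda^j\mathfrak a_1\otimes\kappa$ has the form $(-\mu,\mu')$, where $\mu$ and $\mu'$ are at least $-1$ on all simple coroots. By (F3), $R^1\operatorname{ind}_0$ vanishes on the kernel of $\Lambda^j\mathfrak a_1\otimes\kappa\to\Lambda^jE\otimes\kappa$. So (5) is surjective.

### Case 2

Now $E=\mathfrak g_1/\mathfrak u_1^+\oplus\mathfrak g_1/\mathfrak u_1^-$. Thus (5) is a direct sum of tensor products of maps

$$Y:=\Lambda^j\mathfrak g_1\otimes H^0(\mu)\longrightarrow\operatorname{ind}_{B^-}^{G_0}\big(\Lambda^j(\mathfrak g_1/\mathfrak u_1^-)\otimes\mu\big),\tag{7}$$

with $\mu$ dominant, and their analogues for $B^+$. By symmetry it suffices to treat (7).

The module $Y$ has a good filtration, and its $\delta$-degrees are at most $n=jd+\langle\mu,\delta\rangle$. On $G_0$-modules $Z$ with degrees at most $n$, consider the left exact functor

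$$\Phi(Z)=\operatorname{ind}_{P^-}^{G_0}(Z/Z_{<n}).$$

By (F3) and the tensor identity, (7) is the canonical map $Y\to\Phi(Y)$.

For $Z=H^0(\nu)$, either $\Phi(Z)=0$ or $Z\to\Phi(Z)$ is an isomorphism. Surjectivity of $Z\to\Phi(Z)$ passes to extensions, by left exactness. So (7) is surjective, and Theorem B is proved. ∎

### Sharpness

Let $p=0$. We use one more standard fact: the embeddings of Lemma 2(a) are bijective if $R^1\operatorname{ind}_0(\psi\otimes\Lambda^kE^*)=0$ for all $k$. This holds because the line bundle on $A/R$ is filtered by the corresponding homogeneous bundles on $A_0/R_0$ [Pe, Br1, MT].

By the symbol isomorphism, the multiplicity of a simple $G_0\times G_0$-module $K\boxtimes Z$ in $K[G]$ equals that of $Z$ in $\Lambda\mathfrak g_1^*$.

*In case 1, $e_\alpha-1$ cannot be replaced by $e_\alpha-2$.* Take $G=\mathrm Q(2)$ and let $\lambda=\alpha$ be the positive root. Then $\sigma=\alpha$ and $e_\alpha=2$. The weights of $\psi\otimes\Lambda E^*$ are $(-a\alpha,b\alpha)$ with $a,b\in\{0,1\}$, each occurring four times. So $D(\alpha)$ has a four-dimensional space of $G_0\times G_0$-invariants.

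The invariants in $K[G]$ also have dimension $\dim(\Lambda\mathfrak{gl}_2^*)^{GL_2}=4$. They include the constants, which lie in $C_{\{\mu<\alpha\}}$. So (1) is not onto.

*In case 2, $\lambda-\sigma$ cannot be allowed the value $-1$ on a simple coroot.* Take SOSp(m|2) with $m\ge3$ and the distinguished Borel subgroup. Let $V$ and $V'$ be the natural modules of $SO_m$ and $Sp_2$, with highest weights $\varepsilon_1$ and $\varpi$. Then $\sigma=m\varpi$. For $\lambda=\varepsilon_1+(m-1)\varpi$, both $\nabla(\lambda)$ and $\nabla'(\lambda)$ restrict to $G_0$ as

$$\bigoplus_{k=0}^{m-1}V\otimes\Lambda^kV\otimes\operatorname{Sym}^{m-1-k}V'.$$

The terms $k=m-1$ and $k=1$ show that $D(\lambda)$ contains $K\boxtimes\operatorname{Sym}^{m-2}V'$.

On the other hand, $\Lambda(V\otimes V')=\bigoplus\Lambda^aV\otimes\Lambda^bV$, where the displayed summand has $Sp_2$-weight $a-b$. For $a\ne b$, its $SO_m$-invariants have dimension 1 if $a+b=m$, and vanish otherwise. So the weights $m$ and $m-2$ each occur once among the invariants, and $\operatorname{Sym}^{m-2}V'$ does not occur. Hence DK fails at $\lambda$.

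## 5. A cohomological obstruction

Let $\mathcal C_n$ be the category of $G$-modules whose weights $\mu$ satisfy $\langle\mu,\gamma\rangle\le n$. Let $C_{[n]}$ be the corresponding subcoalgebra.

**Lemma 4.** *Suppose that DK holds at every weight.*

(a) *$\operatorname{Ext}^2_G(Y,\nabla(0))=0$ for every finite-dimensional $Y\in\mathcal C_0$.*

(b) *If $H=T$, then $\operatorname{Ext}^i_G(\Delta(\lambda),\nabla(\mu))=0$ for all $\lambda,\mu$ and all $i>0$.*

*Proof.* Suppose $\langle\lambda,\gamma\rangle=n$. For $Y\in\mathcal C_n$, Frobenius reciprocity gives

$$\operatorname{Hom}_G(Y,\nabla(\lambda))=Y_\lambda^*,\qquad\operatorname{Hom}_G(\Delta(\lambda),Y)=Y_\lambda.$$

So $\nabla(\lambda)$ is injective and $\Delta(\lambda)$ is projective in $\mathcal C_n$. Also, $\nabla(\lambda)$ receives no nonzero map from an object of $\mathcal C_{n-1}$.

By DK, leading terms identify $C_{[n]}/C_{[n-1]}$ with $\bigoplus_{\langle\lambda,\gamma\rangle=n}D(\lambda)$. By definition, $D(\lambda)$ is the kernel of a map

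$$\nabla'(\lambda)\otimes\nabla(\lambda)\to\nabla'(\lambda)\otimes K[H]\otimes\nabla(\lambda).$$

Under right translation, $C_{[n-1]}$ therefore has an injective resolution in $\mathcal C_n$ that begins

$$0\to C_{[n-1]}\to C_{[n]}\to I^1\to I^2.$$

Here $I^1$ and $I^2$ are direct sums of such modules $\nabla(\lambda)$, up to parity. If $H=T$, we can take $I^2=0$.

Let $Y\in\mathcal C_{n-1}$ be finite-dimensional. It follows that $\operatorname{Ext}^i_{\mathcal C_n}(Y,-)$ vanishes on $C_{[n-1]}$, and hence on all injectives of $\mathcal C_{n-1}$. This holds for $i=1,2$, and for all $i>0$ if $H=T$. By dimension shifting, the maps $\operatorname{Ext}^i_{\mathcal C_{n-1}}(Y,Z)\to\operatorname{Ext}^i_{\mathcal C_n}(Y,Z)$ are bijective in the same degrees, for all $Z\in\mathcal C_{n-1}$.

Since $K[G]=\bigcup C_{[n]}$, the cobar complex gives $\operatorname{Ext}_G^i(Y,Z)=\varinjlim\operatorname{Ext}^i_{\mathcal C_n}(Y,Z)$. So we may compute (a) in $\mathcal C_0$, and (b) in $\mathcal C_n$ with $n=\max(\langle\lambda,\gamma\rangle,\langle\mu,\gamma\rangle)$. There the groups vanish by injectivity or projectivity. ∎

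Let $M^+$ be the $G_0$-submodule of $\mathfrak g_1$ generated by $\mathfrak h_1\oplus\mathfrak u_1^+$, and let $M^-$ be the one generated by $\mathfrak u_1^-$. Put $M^\circ=M^+\cap M^-$. Let $G^+,G^-,G^\circ$ be the subgroups with even part $G_0$ and these odd parts.

**Lemma 5.** *Suppose that DK holds at every weight. Then $H^2(G^\circ,K)=0$. If $H=T$, then $H^i(G^\circ,\chi)=0$ for all $i>0$ and all characters $\chi$ of $G$.*

*Proof.* We first show that $\operatorname{ind}_{TU^-}^{G^-}K=K$. By Lemma 2(a), a symbol of degree $k$ lies in

$$\operatorname{ind}_{B^-}^{G_0}\Lambda^k(M^-/\mathfrak u_1^-)^*\subseteq\operatorname{ind}_{B^-}^{G_0}\Lambda^k(M^-)^*=\Lambda^k(M^-)^*.$$

It is a form killed by contraction with all $G_0$-translates of $\mathfrak u_1^-$. These span $M^-$, so the form is zero if $k>0$. The same argument gives $\operatorname{ind}_{HU^+}^{G^+}K=K$.

Consequently $\nabla(\chi)=\operatorname{ind}_{G^-}^G\chi$. Also, $Y=(\operatorname{ind}_{G^+}^GK)^*=(\operatorname{ind}_{HU^+}^GK)^*$ is a quotient of $\Delta(0)$, equal to $\Delta(0)$ if $H=T$.

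Since $M^++M^-=\mathfrak g_1$, a complement to $M^\circ$ in $M^-$ is also a complement to $M^+$ in $\mathfrak g_1$. By (F1), a single odd affine space $\Theta\subset G^-$ gives product decompositions $G=\Theta\times G^+$ and $G^-=\Theta\times G^\circ$. Hence restriction identifies $Y^*$ with $\operatorname{ind}_{G^\circ}^{G^-}K$.

Such product decompositions also show that induction between subgroups with the same even part is exact. Two applications of Shapiro's lemma give

$$\operatorname{Ext}^i_G(Y,\nabla(\chi))=H^i(G^-,Y^*\otimes\chi)=H^i(G^\circ,\chi).$$

Now apply Lemma 4. ∎

**Lemma 6.** *Let $A$ be quasi-reductive, let $\chi$ be a character of $A$, and let $0\ne\phi\in(\operatorname{Sym}^b\mathfrak a_1^*\otimes\chi)^{A_0}$. Then $H^b(A,\chi)\ne0$ in each of the following cases.*

(a) *$b=2$ and $\chi$ is trivial.*

(b) *$\phi$ is nonzero on $\mathfrak r_1$ for some closed subgroup $R$ whose even part is a torus.*

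*Proof.* Filter the Hochschild complex $\chi\otimes K[A^i]$ by powers of the odd ideal. The filtration is finite in each degree and compatible with restriction to subgroups.

The associated graded complex is the Hochschild complex of $A_0\ltimes\mathfrak a_1$, where $\mathfrak a_1$ is regarded as an odd abelian supergroup. The cohomology of this odd supergroup is $\operatorname{Sym}\mathfrak a_1^*$. So the first page of the spectral sequence, in filtration degree $b$ and total degree $i$, is

$$H^{i-b}(A_0,\operatorname{Sym}^b\mathfrak a_1^*\otimes\chi).$$

It vanishes for $b>i$. The differentials preserve parity, so a nonzero differential raises $b$ by at least 2, while raising $i$ by 1. Classes with $b=i$ are therefore permanent cycles. This gives a natural edge map

$$(\operatorname{Sym}^b\mathfrak a_1^*\otimes\chi)^{A_0}\to H^b(A,\chi).$$

In case (a), the only possible incoming differential starts from $H^1(A_0,K)=0$, so the edge map is injective. In case (b), the edge map for $R$ is bijective, since a torus has no higher cohomology. So the class of $\phi$ has nonzero restriction to $R$. ∎

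## 6. Proof of Theorem C

Assume first that $\mathfrak g_1$ is self-dual and semisimple with restricted highest weights. Call a simple module or a $W$-orbit *mixed* if $\gamma$ takes both positive and negative values on its weights.

On the weights of a simple module, $\bar\gamma$ is constant, and its value is $|W|$ times the mean of $\gamma$ on each orbit. This has two consequences:

- A mixed simple module contains a mixed orbit.
- If $\bar\gamma$ vanishes on a simple module, every nonzero orbit of its weights is mixed.

In particular, a nontrivial simple module with a zero weight is mixed. So $M^\circ$ is the sum of the mixed summands of $\mathfrak g_1$, and it is self-dual. Consider the condition

> $(*)$ $M^\circ$ is multiplicity free, and the highest weight of each of its simple summands is half of a root.

A root divisible by 2 in $X$ is a long root of a component of type $C_n$, $n\ge1$. So $(*)$ says that $M^\circ$ is a sum of natural modules, with weights $\pm\varepsilon_1,\dots,\pm\varepsilon_n$, of distinct symplectic factors.

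### Step 1: (2) is equivalent to $(*)$

For a simple root $\alpha$, let $A_\alpha$ be the multiset of $\beta\in\Delta_1^+$ with $s_\alpha\beta\in\Delta_1^-$. The other terms of $\langle\sigma',\alpha^\vee\rangle$ cancel, so

$$\langle\sigma,\alpha^\vee\rangle=\sum_{\beta\in A_\alpha}\langle\beta,\alpha^\vee\rangle.\tag{8}$$

Every term in (8) is a positive integer.

Assume (2). Then $A_\alpha$ has at most one element. It is stable under $\beta\mapsto-s_\alpha\beta$, so it is empty or equal to $\{\alpha/2\}$. Every mixed orbit meets some $A_\alpha$.

Thus a mixed summand has a weight $\alpha/2$, and $\bar\gamma$ vanishes on it. The orbit of its highest weight is then mixed, so the highest weight is half of a root. The summand occurs only once because $|A_\alpha|\le1$. This proves $(*)$.

Conversely, under $(*)$ the set $A_\alpha$ is $\{\varepsilon_n\}$ for the long simple root $2\varepsilon_n$ of each factor involved, and is empty otherwise. So (2) holds.

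### Step 2: reduction to $H=T$

If DK holds everywhere, Lemmas 5 and 6(a) show that

$$M^\circ\text{ has no nonzero invariant quadratic form.}\tag{9}$$

So $M^\circ$ has no direct summand $M\oplus M^*$. It is therefore multiplicity free, and its simple summands are self-dual and not orthogonal. A self-dual simple module with highest weight in the root lattice is orthogonal [St, Lemma 79]. Hence $M^\circ$ has no zero weight. The same conclusion is clear under $(*)$.

Under either hypothesis, then, $\mathfrak g_1=M'\oplus\mathfrak h_1$, where $G_0$ acts trivially on $\mathfrak h_1$ and $M'$ has no zero weight. For $z\in\mathfrak h_1$, the map $\operatorname{ad}z:M'\to\operatorname{Lie}G_0$ is $G_0$-equivariant. It vanishes, because for $p\neq2$ every nonzero submodule of $\operatorname{Lie}G_0$ has a zero weight.

Let $G'$ be the subgroup $(G_0,M')$. By (F1), $G=G'\times\Theta$ and $H=T\times\Theta$ as superschemes, where $\Theta$ centralizes $G'$. Theorem A gives $C_\Gamma=C_\Gamma^{G'}\otimes K[\Theta]$. The formula

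$$F(xh,h'y)=F'(x,y)\,\phi(hh'),\qquad x,y\in G',\ h,h'\in H,$$

identifies $D(\lambda)$ with $D^{G'}(\lambda)\otimes K[H]_\lambda$.

So both sides of (1) have $2^{\dim\mathfrak h_1}$ times the dimension that they have for $G'$. We may replace $G$ by $G'$ and assume $H=T$.

### Step 3: DK everywhere implies $(*)$

Let $M$ be a simple summand of $M^\circ$, with highest weight $\beta$. By (9), it is self-dual and occurs once. Suppose that $2\beta$ is not a root. Choose nonzero weight vectors $x_{\pm\beta}\in M$ and put $x=x_\beta+x_{-\beta}$.

We claim that $0\notin\overline{G_0x}$. Suppose otherwise. By Kempf's theorem [Ke], the stabilizer of $x$ lies in a parabolic subgroup, each of whose maximal tori contains a cocharacter driving $x$ to $0$. The torus $T'=(\ker\beta)^\circ_{\rm red}$ fixes $x$. Hence $0\in\overline{Zx}$, where $Z$ is the centralizer of $T'$ in $G_0$.

If $\beta$ is not proportional to a root, then $Z=T$. This is impossible, since $x$ has nonzero components of opposite weights.

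So $\beta=k\alpha/2$ for a positive root $\alpha$, where $k=\langle\beta,\alpha^\vee\rangle\ge2$. Then $Zx$ is the orbit of $x$ under the corresponding $SL_2$. Projection to the highest weight line induces an $SL_2$-map from $M$ to the binary forms of degree $k$. It sends $x$ to $au^k+bv^k$ with $ab\ne0$.

This form is unstable, so it has a linear factor of multiplicity greater than $k/2$. That forces $p>0$ and $k=p^s$ with $s\ge1$. Since $k$ is odd, $\alpha/2\in X$, and so $\beta\in pX$. This contradicts the assumption that $\beta$ is restricted, and proves the claim.

By geometric reductivity, some homogeneous invariant $\phi$ of positive degree on $M^\circ$ is nonzero at $x$. Since $2\beta$ is not a root, $[x_{\pm\beta},x_{\pm\beta}]=0$. Thus $(T,Kx_\beta+Kx_{-\beta})$ defines a subgroup of $G^\circ$. Lemma 6(b) now contradicts Lemma 5.

### Step 4: $(*)$ implies DK everywhere

Under $(*)$, the cocharacter $\bar\gamma$ is compatible and central in $G_0$, with $L=G^\circ$. By Theorem A we may assume $\mathfrak g_1=M^\circ$. Then $\Delta_1^+$ consists of the weights $\varepsilon_i$ of the symplectic factors involved.

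Each weight now has only finitely many dominant weights below it. Enumerate the dominant weights as $\lambda_1,\lambda_2,\dots$, compatibly with $\le$. We may begin with the dominant weights of any prescribed principal ideal. The initial segments give a filtration $0=F_0\subseteq F_1\subseteq\cdots$ of $K[G]$, with $F_i/F_{i-1}\subseteq D(\lambda_i)$. We prove equality by counting.

For $I\subseteq\Delta_1^+$, let $\beta_I$ be the sum of its elements. Let $d$ be Weyl's dimension polynomial for $G_0$, and put

$$\tilde d(\lambda)=\sum_Id(\lambda-\beta_I).$$

Fix a dominant weight $\mu$. Let $G_0$ act by right translation, and put $h(Y)=\dim\operatorname{Hom}_{G_0}(V(\mu),Y)$. This function is subadditive along filtrations.

Let $\lambda$ be dominant. Every $\lambda-\beta_I$ is at least $-1$ on simple coroots, so $\dim H^0(\lambda-\beta_I)=d(\lambda-\beta_I)$. Lemma 2(a) and left exactness of induction give

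$$\dim\nabla'(\lambda)\le\tilde d(\lambda),\qquad h(\nabla(\lambda))\le\#\{I:\lambda=\mu+\beta_I\}.$$

If $\mu+\beta_I$ is not dominant, it takes the value $-1$ on the coroot of some $\alpha=\varepsilon_i-\varepsilon_{i+1}$. The reflection $s_\alpha$ permutes $\Delta_1^+$. Antisymmetry of $d$ under the dot action then gives $\tilde d(\mu+\beta_I)=0$.

By (F1), $K[G]\cong K[G_0]^{\oplus2^N}$ as a $G_0$-module. Therefore

$$\begin{aligned}
2^Nd(\mu)=h(K[G])&\le\sum_ih(F_i/F_{i-1})\le\sum_ih(D(\lambda_i))\\
&\le\sum_{I,I'}d(\mu+\beta_I-\beta_{I'})=2^Nd(\mu).
\end{aligned}$$

The last equality is Brauer's formula, since the $\beta_I-\beta_{I'}$ are the weights of $\Lambda\mathfrak g_1$. So equality holds throughout.

It follows that $h(F_i)+h(K[G]/F_i)=h(K[G])$ for every $i$. Since $K[G]$ is injective over $G_0$, this says that $\operatorname{Ext}^1_{G_0}(V(\mu),F_i)=0$. As $\mu$ is arbitrary, $F_i$ and $F_i/F_{i-1}$ have good filtrations, by (F3).

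The cokernel $Z$ of $F_i/F_{i-1}\to D(\lambda_i)$ therefore satisfies

$$h(Z)=h(D(\lambda_i))-h(F_i/F_{i-1})=0$$

for every $\mu$. Every nonzero $G_0$-module receives a nonzero map from some Weyl module, so $Z=0$.

### Step 5: Q(n) and P(n)

For Q(1) we have $G=H$, and DK is immediate. For Q(n) with $n\ge2$, we have $\langle\sigma,\alpha^\vee\rangle=2$ and $M^\circ=\mathfrak{sl}_n$. The invariant $\operatorname{tr}(x^2)$ is nonzero on $M^\circ$. So DK fails at some weight, by Lemmas 5 and 6(a).

For P(n), we have $G_0=GL(V)$, $\mathfrak g_1=\operatorname{Sym}^2V\oplus\Lambda^2V^*$ and $H=T$. Write $\gamma=(\gamma_1>\dots>\gamma_n)$. If all $\gamma_i$ have the same sign, then $(G,\gamma)$ has type I, and both DK and (2) hold.

Otherwise $\gamma_k>0>\gamma_{k+1}$ for some $k$. The weight $2\varepsilon_k$ contributes 2 to (8) for $\alpha=\varepsilon_k-\varepsilon_{k+1}$, so (2) fails. Also, the simple module $\operatorname{Sym}^2V$ is a direct summand of $M^\circ$.

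The determinant on this summand is a semi-invariant of degree $n$. It becomes invariant after twisting by $\det^2$, which extends to P(n) as the Berezinian. It is nonzero on the diagonal symmetric matrices, and these define a subgroup together with $T$. By Lemmas 5 and 6(b), DK fails at some weight. ∎

## 7. Proof of Theorem D

By (F2), multiplication gives $\operatorname{Dist}(G)=\operatorname{Dist}(U^-)\otimes\operatorname{Dist}(H)\otimes\operatorname{Dist}(U^+)$.

### Part 1

Put $J=J(\Gamma+Q)$. By (3), $\operatorname{Dist}(U^-)J\operatorname{Dist}(U^+)\subseteq\ker\pi_\Gamma$. Call a weight *$c$-deep* if it is at least $c$ on every simple coroot.

**Claim.** *If $h\in\operatorname{Dist}(T)$ vanishes on all $c$-deep weights of $\Gamma$, for some $c$, then $h\in J$.*

The weight $\zeta=\sigma+\sigma'$ is $W$-invariant, and it is the sum of all the odd generators of $Q^+$. Consider the monoid of those $\eta\in Q$ for which $k\zeta-\eta\in Q^+$ for all large $k$. It contains $-Q^+$ and the group generated by the odd weights. For a positive root $\alpha$, it therefore contains a multiple $m\alpha$ with $m\geq1$, and hence contains $\alpha=m\alpha-(m-1)\alpha$. So this monoid is $Q$.

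Let $\nu\in\Gamma+Q$, and let $2\rho$ be the sum of the positive roots. For each large $j$, the weight $\nu+2j\rho-k\zeta$ is $c$-deep and lies in $\Gamma$ for all large $k$.

Along an arithmetic progression in $X$, the function $h$ is polynomial if $p=0$ and periodic if $p>0$. So if it vanishes eventually, it vanishes on the whole progression. Applying this first in $k$ and then in $j$ gives $h(\nu)=0$. This proves the claim.

Now let $u=\sum u_a^-h_{ab}u_b^+\in\ker\pi_\Gamma$, where the $u_a^-$ and $u_b^+$ come from homogeneous bases of weight vectors. Discard the terms with $h_{ab}\in J$, and suppose that some terms remain. Among the weights of the remaining $u_b^+$, choose $\eta$ with $\langle\eta,\gamma\rangle$ minimal.

Let $\lambda\in\Gamma$, and let $f\in C_{\{\mu\le\lambda\}}$ have weight $\lambda-\eta$ under right translation. By minimality of $\eta$, we have $u_b^+f=0$ unless $u_b^+$ has weight $\eta$. Hence

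$$0=\langle u,f\rangle=\sum_{a,\,b:\ \operatorname{wt}u_b^+=\eta}\pm\,h_{ab}(\lambda)\,\langle u_a^-\otimes u_b^+,f_\lambda\rangle.\tag{10}$$

Since DK holds, $f_\lambda$ can be any element of $\nabla'(\lambda)\otimes\nabla(\lambda)_{\lambda-\eta}$.

For $\delta=\bar\gamma$, (F2) gives $\nabla(\lambda)=H^0(\lambda)\otimes K[U_\delta^+]$. By Kostant's multiplicity formula, the image of the injection $H^0(\lambda)\to K[U_0^+]$ contains any prescribed finite set of weight spaces once $\lambda$ is deep enough. So the finitely many $u_b^+$ are then linearly independent on $\nabla(\lambda)$. Likewise, the $u_a^-$ are linearly independent on $\nabla'(\lambda)$.

Thus each $h_{ab}$ occurring in (10) vanishes on all sufficiently deep $\lambda\in\Gamma$. By the claim it lies in $J$, a contradiction.

### Part 2

The weights of $C_\Gamma$ lie in $\Omega$, so $J(\Omega)\subseteq\ker\pi_\Gamma$. Let $A$ be the quotient of $\operatorname{Dist}(G)$ by the ideal generated by $J(\Omega)$.

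Since $\operatorname{Dist}(T)/J(\Omega)\cong K^\Omega$, the left module $A$ is a direct sum of weight spaces with weights in $\Omega\subseteq\Gamma$. A distribution of weight $\eta$ shifts these weights by $\eta$. The weight spaces of $\operatorname{Dist}(U^\pm)$ are finite-dimensional, and $\operatorname{Dist}(H)$ is finite over $\operatorname{Dist}(T)$. Hence $A$ is finite-dimensional.

A finite-dimensional $\operatorname{Dist}(G)$-module with a compatible $T$-action is a $G$-module [MS1, §5]. So $A$ is a $C_\Gamma$-comodule, and $\ker\pi_\Gamma$ annihilates it. Applying this to $1\in A$ shows that $A\to S_\Gamma$ is injective.

Finally, distributions separate the elements of $K[G]$, so $C_\Gamma$ embeds in $A^*$. Comparing dimensions gives $A\cong S_\Gamma$. ∎
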